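\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\la{{\langle}}
\def\ra{{\rangle}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\a{{\alpha}}
\def\g{{\gamma}}
\def\k{{\kappa}}
\def\l{{\lambda}}
\def\f{\frac}
\def\ab{{\bm a}}
\def\bb{{\bm b}}
\def\eb{{\bm e}}
\def\pb{{\bm p}}
\def\sb{{\bm s}}
\def\xb{{\bm x}}
\def\yb{{\bm y}}
\def\Wb{{\bm W}}
\def\bk{{\bm \kappa}}
\def\bxi{{\bm \xi}}
\def\fB{{\mathfrak B}}
\def\fD{{\mathfrak D}}
\def\fL{{\mathfrak L}}
\def\fR{{\mathfrak R}}
\def\CV{{\mathcal V}}
\def\BB{{\mathbb B}}
\def\KK{{\mathbb K}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}

\begin{document}

\title[Spectral operators via moments]
{Spectral operators for Ball-Simplex and Ball-Laguerre polynomials via moments}
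\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Xu recently proved that the orthogonal polynomials on the wrapped product of a ball with either a simplex or a
Laguerre domain are eigenfunctions of an explicit second-order differential operator, with eigenvalues that depend
only on the degree. We give a short proof of both theorems, in all dimensions and for all parameters, by deducing
them from a single identity for pairs of monomials on a cone. The proof uses Dirichlet's integral and the relation
$\Gamma(z+1)=z\Gamma(z)$. It needs no orthogonal basis, no differential equation of a classical family, and no
integration by parts. The same argument yields three of Xu's fourth-order operators.
\end{abstract}

\maketitle

\section{Introduction}

A differential operator is called a {\it spectral operator} for a weight function if, for each $n$, it acts as a
scalar on the orthogonal polynomials of total degree $n$. Those of second order were determined by Bochner \cite{B}
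in one variable and by Krall and Sheffer \cite{KrSh} in two. In higher dimensions, the classical examples are the
Hermite and Laguerre weights and the weights on the ball and the simplex \cite{DX}. Xu found two more on cones of
revolution in \cite{X20}. In \cite{X26} he extended them to two families in $d_1+d_2$ variables, on the wrapped
product domains $\BB^{d_1}\rtimes\triangle^{d_2}$ and $\BB^{d_1}\rtimes\RR_\Sigma^{d_2}$, and he has since derived
addition formulas for both \cite{X26b}.

The spectral equations for these two families, Theorems 4.2 and 5.2 of \cite{X26}, are the main results of that
paper. Each is proved by a separate computation, modeled on \cite{X20}. One constructs an orthogonal basis,
differentiates its elements by the product rule, inserts the differential equations of the two classical factors,
and removes the cross terms by homogeneity relations. Afterwards the operators are put in divergence form, which
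takes a second computation and displays their symmetry.

Our aim is to prove both theorems without these computations. Each operator is the sum of a part that lowers the
degree and a polynomial in the Euler operator, so only its symmetry is in question. We test the symmetry on
monomials. On a suitable cone, every monomial has an integral that is a product of Gamma functions, and the test
comes down to
\begin{equation}\label{eq:diff}
   p(p+\g)-q(q+\g)=(p-q)(p+q+\g).
\end{equation}
The resulting identity, Proposition \ref{prop:cone}, gives the Ball-Laguerre theorem by a linear change of
variables. Applied to the monomials that omit one variable, it gives the Ball-Simplex theorem.

Several ingredients are known. The passage from symmetry to eigenfunctions is standard, and it underlies the work
of Bakry, Orevkov and Zani \cite{BOZ}. The study of such operators through moments goes back to \cite{KrSh}.
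Slicing a cone is the usual way to obtain Dirichlet measures from Gamma measures; see \cite{Li} for its use with
diffusion operators. The operator \eqref{eq:B} below is, up to normalization, the trace of the Bessel operator of a
product of a Lorentz cone and half-lines (cf. \cite{FK, M}), and its Lorentz part occurs in
\cite[Theorem 3.4]{X20}. What is new here is the proof that these ideas combine to give; no result of the papers
just cited is assumed in it.

Section 2 contains a criterion for spectral operators and two elementary integrals. The identity on the cone is
proved in Section 3, and the two theorems are deduced in Sections 4 and 5. Section 6, which is not needed for them,
treats operators of fourth order. We do not revisit the Hermite-Ball family, the quadratic surfaces, or the
classification for $d=3$ in \cite{X26}.

\section{Orthogonal polynomials and moments}

For $\yb\in\RR^d$, we write $|\yb|=y_1+\cdots+y_d$ for the sum of the coordinates, $\|\yb\|$ for the Euclidean
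norm, and $\yb^\bb=y_1^{b_1}\cdots y_d^{b_d}$. The letter $E$ denotes the Euler operator in all variables under
consideration. It multiplies a monomial by its degree and is unchanged by a linear change of variables.

\subsection{A criterion for spectral operators}
Let $W$ be a weight function with finite moments, positive in the interior of a domain $\Omega$, and let
$\la f,g\ra=\int_\Omega fg\,W$. Normalization constants play no role and are omitted. Let $\Pi_n$ be the space of
polynomials of degree at most $n$, with $\Pi_{-1}=\{0\}$, and let $\CV_n(\Omega,W)$ be the orthogonal complement of
$\Pi_{n-1}$ in $\Pi_n$.

\begin{lem}\label{lem:crit}
Let $\l$ be a real polynomial of one variable, and let $\fB$ be a linear operator with
$\fB\Pi_n\subset\Pi_{n-1}$ for all $n\ge0$. Assume that
$$
  \la \fB f,g\ra-\la f,\fB g\ra=\big(\l(m)-\l(n)\big)\la f,g\ra
$$
for all monomials $f$ and $g$, where $m=\deg f$ and $n=\deg g$. Then $\fD=\fB-\l(E)$ satisfies $\fD u=-\l(n)u$ for
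all $u\in\CV_n(\Omega,W)$ and $n \in \NN_0$.
\end{lem}

\begin{proof}
The assumption says that $\la\fD f,g\ra=\la f,\fD g\ra$ for monomials, hence for all polynomials. Thus
$T=\fD+\l(n)$ is symmetric, and it maps $\Pi_n$ into $\Pi_{n-1}$. For $u\in\CV_n(\Omega,W)$, it follows that
$\la Tu,Tu\ra=\la u,T^2u\ra=0$.
\end{proof}

In our applications the numbers $\l(n)$ are distinct. As the polynomials are the direct sum of the spaces
$\CV_n(\Omega,W)$, each of these is then a full eigenspace of $\fD$.

\subsection{Moments on the half-line and on the ball}
Let $\g>-1$ and $p,q\in\NN_0$. By \eqref{eq:diff} and $\Gamma(z+1)=z\Gamma(z)$,
\begin{equation}\label{eq:gamma}
  \int_0^\infty \frac{p(p+\g)-q(q+\g)}{t}\;t^{p+q+\g}\e^{-t}\d t=(p-q)\int_0^\infty t^{p+q+\g}\e^{-t}\d t,
\end{equation}
both sides being zero if $p=q$.

For $d_1\ge1$ and $\mu>-\f12$, let $\BB^{d_1}$ be the unit ball of $\RR^{d_1}$ and set
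$$
  \a=2\mu+d_1-1>-1,\qquad \Wb_\mu^\BB(\bxi)=(1-\|\bxi\|^2)^{\mu-\f12},\qquad \fD_\mu^\BB=\Delta-E(E+\a).
$$
The next lemma is the classical symmetry of $\fD_\mu^\BB$, for which we include a proof.

\begin{lem}\label{lem:ball}
For $\ab,\ab'\in\NN_0^{d_1}$,
$$
  \int_{\BB^{d_1}}\big(\bxi^{\ab'}\fD_\mu^\BB\bxi^{\ab}-\bxi^{\ab}\fD_\mu^\BB\bxi^{\ab'}\big)
   \Wb_\mu^\BB(\bxi)\,\d\bxi=0 .
$$
\end{lem}

\begin{proof}
The moment $M(\pb)=\int_{\BB^{d_1}}\bxi^\pb\,\Wb_\mu^\BB(\bxi)\d\bxi$ is zero if some $p_i$ is odd. Otherwise,
Dirichlet's integral \cite[Section 1.8]{AAR} in the variables $\xi_i^2$ gives
$$
  M(\pb)=\frac{\Gamma(\mu+\f12)\prod_{i}\Gamma(\f{p_i+1}{2})}{\Gamma(\f{|\pb|+\a}{2}+1)} .
$$
Hence $(p_i-1)M(\pb-2\eb_i)=(|\pb|+\a)M(\pb)$ for $p_i\ge1$, where $\eb_i$ is the $i$th unit vector and the
left-hand side is read as $0$ if $p_i=1$. Let $\pb=\ab+\ab'$. By \eqref{eq:diff} with $\g=-1$,
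$$
  \bxi^{\ab'}\partial_i^2\bxi^{\ab}-\bxi^{\ab}\partial_i^2\bxi^{\ab'}=(a_i-a_i')(p_i-1)\bxi^{\pb-2\eb_i},
$$
whose weighted integral is therefore $(a_i-a_i')(|\pb|+\a)M(\pb)$; for $p_i=0$ this holds because $a_i=a_i'$. The
sum over $i$ is $(|\ab|-|\ab'|)(|\pb|+\a)M(\pb)$, which cancels the contribution of $-E(E+\a)$ by \eqref{eq:diff}.
\end{proof}

\section{An identity on the cone}

Let $r\ge0$ and $\bk\in\RR^r$ with $\k_j>-1$. We consider the cone and the homogeneous weight
$$
  \KK=\{(\xb,t,\sb)\in\RR^{d_1}\times\RR\times\RR_+^r:\|\xb\|\le t\},\qquad
  w(\xb,t,\sb)=(t^2-\|\xb\|^2)^{\mu-\f12}\,\sb^\bk,
$$
with the inner product $\la f,g\ra_\KK=\int_\KK fg\,w\,\e^{-t-|\sb|}\d\xb\,\d t\,\d\sb$. The operator
\begin{equation}\label{eq:B}
  \fB=t\Delta_\xb+\big(t\partial_t+2\la\xb,\nabla_\xb\ra+\a+1\big)\partial_t
     +\sum_{j=1}^r\big(s_j\partial_{s_j}^2+(\k_j+1)\partial_{s_j}\big)
\end{equation}
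maps homogeneous polynomials of degree $n$ to homogeneous polynomials of degree $n-1$.

\begin{prop}\label{prop:cone}
If $f$ and $g$ are monomials in $(\xb,t,\sb)$ of degrees $m$ and $n$, then
\begin{equation}\label{eq:cone}
  \la\fB f,g\ra_\KK-\la f,\fB g\ra_\KK=(m-n)\la f,g\ra_\KK .
\end{equation}
\end{prop}

\begin{proof}
The substitution $\xb=t\bxi$, $\bxi\in\BB^{d_1}$, turns the measure into the product
$$
  \Wb_\mu^\BB(\bxi)\d\bxi\cdot t^\a\e^{-t}\d t\cdot\prod_{j=1}^r s_j^{\k_j}\e^{-s_j}\d s_j .
$$
Write $f=\xb^\ab t^k\sb^\bb=\bxi^\ab t^h\sb^\bb$ with $h=|\ab|+k$, and likewise $g=\bxi^{\ab'}t^{h'}\sb^{\bb'}$.
The first term of \eqref{eq:B} sends $f$ to $t^{h-1}\sb^\bb\Delta\bxi^\ab$. The second one multiplies $f$ by
$$
  \frac{k(k+2|\ab|+\a)}{t}=\frac{h(h+\a)-|\ab|(|\ab|+\a)}{t}.
$$
Hence
$$
  \fB f=t^{h-1}\sb^\bb\,\fD_\mu^\BB\bxi^\ab+\bigg[\frac{h(h+\a)}{t}+\sum_{j=1}^r\frac{b_j(b_j+\k_j)}{s_j}\bigg]f .
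$$
Every term here is a polynomial in $(\bxi,t,\sb)$, since a term with a negative power of $t$ or $s_j$ has
coefficient zero. We may thus integrate $g\fB f-f\fB g$ term by term. The terms containing $\fD_\mu^\BB$ contribute
$0$ by Lemma \ref{lem:ball}. By \eqref{eq:gamma}, the remaining terms with $1/t$ contribute $(h-h')\la f,g\ra_\KK$,
and those with $1/s_j$ contribute $(b_j-b_j')\la f,g\ra_\KK$. Since $h+|\bb|=m$ and $h'+|\bb'|=n$, this proves
\eqref{eq:cone}.
\end{proof}

\section{Ball-Simplex polynomials $\BB^{d_1}\rtimes\triangle^{d_2}$}

For $d_1,d_2\ge1$, the domain and the weight function of the first family are
\begin{align*}
  \BB^{d_1}\rtimes\triangle^{d_2}&=\big\{(\xb,\yb)\in\RR^{d_1}\times\RR_+^{d_2}:\|\xb\|\le1-|\yb|\big\},\\
  \Wb_{\mu,\bk}^{\BB\rtimes\triangle}(\xb,\yb)&=\big[(1-|\yb|)^2-\|\xb\|^2\big]^{\mu-\f12}\,\yb^\bk .
\end{align*}
This domain is the slice $t+|\sb|=1$ of the cone $\KK$ with $r=d_2$.

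\begin{thm}[{\cite[Theorem 4.2]{X26}}]\label{thm:BT}
Let $\mu>-\f12$ and $\bk\in\RR^{d_2}$ with $\k_j>-1$. Set $c=|\bk|+2\mu+d_1+d_2-1$ and
$$
  \fD_{\mu,\bk}^{\BB\rtimes\triangle}=(1-|\yb|)\Delta_\xb
   +\sum_{j=1}^{d_2}\big(y_j\partial_{y_j}^2+(\k_j+1)\partial_{y_j}\big)-E^2-cE,
$$
where $E=\la\xb,\nabla_\xb\ra+\la\yb,\nabla_\yb\ra$. Then, for every $n\in\NN_0$,
$$
  \fD_{\mu,\bk}^{\BB\rtimes\triangle}u=-n(n+c)u,\qquad
   u\in\CV_n\big(\BB^{d_1}\rtimes\triangle^{d_2},\Wb_{\mu,\bk}^{\BB\rtimes\triangle}\big).
$$
\end{thm}

\begin{proof}
Denote the domain, the weight and the inner product by $\Omega$, $W$ and $\la\cdot,\cdot\ra$, and write the
operator as $\fB_0-E(E+c)$. Then $\fB_0\Pi_n\subset\Pi_{n-1}$ and $c=\a+\sum_j(\k_j+1)>-1$.

Take $r=d_2$ and parametrize $\KK$ by the points $\sigma\cdot(\xb,1-|\yb|,\yb)$, where $\sigma=t+|\sb|>0$ and
$(\xb,\yb)\in\Omega$. The Jacobian is $\sigma^{d_1+d_2}$ and $w=\sigma^{2\mu-1+|\bk|}W$. Integrating in $\sigma$,
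we obtain, for every homogeneous polynomial $F$ of degree $N$,
\begin{equation}\label{eq:slice}
  \int_\KK F\,w\,\e^{-t-|\sb|}=\Gamma(N+c+1)\int_\Omega F(\xb,1-|\yb|,\yb)\,W(\xb,\yb)\,\d\xb\,\d\yb .
\end{equation}
Let $f$ and $g$ be monomials in $(\xb,\yb)$ of degrees $m$ and $n$ with $m+n\ge1$. We regard them as monomials in
$(\xb,t,\sb)$ that do not contain $t$. The middle term of \eqref{eq:B} annihilates them, so $\fB f$ and $\fB g$
restrict to $\fB_0f$ and $\fB_0g$ on the slice. By \eqref{eq:slice} with $F=g\fB f-f\fB g$ and with $F=fg$, the
identity \eqref{eq:cone} becomes
$$
  \Gamma(m+n+c)\big[\la\fB_0f,g\ra-\la f,\fB_0g\ra\big]=(m-n)\,\Gamma(m+n+c+1)\la f,g\ra .
$$
Thus, by \eqref{eq:diff},
$$
  \la\fB_0f,g\ra-\la f,\fB_0g\ra=\big[m(m+c)-n(n+c)\big]\la f,g\ra,
$$
which is also true for $m=n=0$. Lemma \ref{lem:crit} with $\l(n)=n(n+c)$ completes the proof.
\end{proof}

\section{Ball-Laguerre polynomials $\BB^{d_1}\rtimes\RR_\Sigma^{d_2}$}

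For $d_1,d_2\ge1$, write $\yb=(\yb',y_{d_2})\in\RR^{d_2}$. The second family is defined by
\begin{align*}
  \BB^{d_1}\rtimes\RR_\Sigma^{d_2}&=\big\{(\xb,\yb)\in\RR^{d_1}\times\RR^{d_2}:
      \yb'\in\RR_+^{d_2-1},\ \|\xb\|\le|\yb|\big\},\\
  \Wb_{\mu,\bk}^{\BB\rtimes\Sigma}(\xb,\yb)&=\big[|\yb|^2-\|\xb\|^2\big]^{\mu-\f12}\,(\yb')^\bk\,\e^{-|\yb'|-|\yb|}.
\end{align*}
The coordinate $y_{d_2}$ may be negative. This domain is a linear image of $\KK$ with $r=d_2-1$.

\begin{thm}[{\cite[Theorem 5.2]{X26}}]\label{thm:BL}
Let $\mu>-\f12$ and $\bk\in\RR^{d_2-1}$ with $\k_j>-1$. Put $\k_{d_2}=0$ and
\begin{align*}
  \fD_{\mu,\bk}^{\BB\rtimes\Sigma}=\,&|\yb|\Delta_\xb+2\la\xb,\nabla_\xb\ra\partial_{y_{d_2}}-\la\xb,\nabla_\xb\ra
     +\sum_{j=1}^{d_2}\big(y_j\partial_{y_j}^2+(\k_j+1-y_j)\partial_{y_j}\big)\\
   &+2|\yb|\partial_{y_{d_2}}^2-2\la\yb,\nabla_\yb\ra\partial_{y_{d_2}}+(2\mu+d_1-|\bk|-d_2)\partial_{y_{d_2}}.
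\end{align*}
Then, for every $n\in\NN_0$,
$$
  \fD_{\mu,\bk}^{\BB\rtimes\Sigma}u=-nu,\qquad
   u\in\CV_n\big(\BB^{d_1}\rtimes\RR_\Sigma^{d_2},\Wb_{\mu,\bk}^{\BB\rtimes\Sigma}\big).
$$
\end{thm}

\begin{proof}
The linear substitution $\sb=\yb'$, $t=|\yb|$ takes the domain to $\KK$ and the weight to $w\,\e^{-t-|\sb|}$. By
Proposition \ref{prop:cone} and Lemma \ref{lem:crit} with $\l(n)=n$, the operator $\fB-E$ acts as $-n$ on the
orthogonal polynomials of degree $n$. It remains to write it in the variables $(\xb,\yb)$. We have
$\partial_t=\partial_{y_{d_2}}$ and $\partial_{s_j}=\partial_{y_j}-\partial_t$. After adding a zero term for
$j=d_2$, the sum in \eqref{eq:B} is
\begin{align*}
  &\sum_{j=1}^{d_2}\big[y_j(\partial_{y_j}-\partial_t)^2+(\k_j+1)(\partial_{y_j}-\partial_t)\big]\\
  &\qquad=\sum_{j=1}^{d_2}\big(y_j\partial_{y_j}^2+(\k_j+1)\partial_{y_j}\big)
    -2\la\yb,\nabla_\yb\ra\partial_t+|\yb|\partial_t^2-(|\bk|+d_2)\partial_t .
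\end{align*}
Adding the other terms of \eqref{eq:B}, in which $\a+1=2\mu+d_1$, and subtracting $E$ gives
$\fD_{\mu,\bk}^{\BB\rtimes\Sigma}$.
\end{proof}

\section{Spectral operators of fourth order}

The ball can be replaced by a Hermite or a Laguerre factor. Let $\Wb_1$, $\Omega_1$, $\fL$ and $\ell$ be given by
one of the rows
\begin{align*}
  &\Wb_1=\e^{-\|\bxi\|^2},&&\Omega_1=\RR^{d_1},&&\fL=\tfrac12\Delta,&&\ell=2,\\
  &\Wb_1=\bxi^{\bm\g}\e^{-|\bxi|},&&\Omega_1=\RR_+^{d_1},
     &&\fL=\textstyle\sum_i\big(\xi_i\partial_i^2+(\g_i+1)\partial_i\big),&&\ell=1,
\end{align*}
where $\g_i>-1$. The operator $\fL$ lowers the degree by $\ell$. The classical Hermite and Laguerre equations state
that $(E-\fL)u=nu$ for $u\in\CV_n(\Omega_1,\Wb_1)$; see \cite[Section 5.1]{DX}. Now let $\a>-1$ be arbitrary and,
with $\fL$ acting on $\xb$, define
$$
  \fR_\rho=\rho^{\ell-1}\big(2\la\xb,\nabla_\xb\ra+\ell+\a\big)\fL-\rho^{2\ell-1}\fL^2 .
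$$

\begin{thm}\label{thm:four}
Let $\rho=1-|\yb|$ in Theorem \ref{thm:BT} and $\rho=|\yb|$ in Theorem \ref{thm:BL}. Both theorems remain true
after the following replacements:
\begin{enumerate}
\item the condition $\|\xb\|\le\rho$ by $\rho>0$ and $\xb/\rho\in\Omega_1$;
\item the factor $(\rho^2-\|\xb\|^2)^{\mu-\f12}$ of the weight by $\rho^{\a-d_1}\Wb_1(\xb/\rho)$;
\item the number $2\mu+d_1-1$ by $\a$, and the term $\rho\Delta_\xb$ by $\fR_\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
The operator $E-\fL$ is symmetric for $\Wb_1$, since it acts as a scalar on each $\CV_n(\Omega_1,\Wb_1)$. As
$\fL E=(E+\ell)\fL$,
$$
  \fR_1-E(E+\a)=-(E-\fL)(E-\fL+\a).
$$
This operator is symmetric as well, so Lemma \ref{lem:ball} holds for it and $\Wb_1$. Moreover,
$\fR_t\xb^\ab=t^{|\ab|-1}\fR_1\bxi^\ab$ is a homogeneous polynomial of degree $|\ab|-1$ in $(\xb,t)$. Finally,
$t^{\a-d_1}\Wb_1(\xb/t)$ is homogeneous of degree $\a-d_1$, and
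$t^{\a-d_1}\Wb_1(\xb/t)\d\xb=t^\a\Wb_1(\bxi)\d\bxi$. Sections 3--5 use no other properties of $t\Delta_\xb$ or of
the ball, so their proofs apply unchanged.
\end{proof}

\begin{rem}
In the notation of \cite{X26}, Theorems 6.2, 6.3 and 6.4 of that paper are the cases $\a=\k_{d_2+1}+d_1$
(Hermite-Simplex), $\a=\k_{d_2}+d_1$ (Hermite-Laguerre) and $\a=\k_{d_2+1}+|\bm\g|+d_1$ (Laguerre-Simplex) of
Theorem \ref{thm:four}.
\end{rem}

\end{document}
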